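\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}

\begin{document}
\title[Localization of injective modules]{Localization of injective modules over algebras of finite presentation over valuation and Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

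\begin{abstract}
We determine the finitely presented algebras over a valuation domain $V$ whose injective modules have injective localizations. All of them have this property if each ideal of $V$ is countably generated, for instance if $V$ has finite rank. Otherwise it fails for $V[X]$. For a Pr\"ufer domain whose ideals are countably generated, we characterize the property by two conditions on the prime spectrum and show that it passes to every finitely presented algebra.
\end{abstract}
\maketitle

Injective resolutions over a noetherian ring can be localized, because injective modules stay injective. We say that a ring $A$ has \textbf{property (L)} if $S^{-1}E$ is injective for all injective $A$-modules $E$ and all multiplicative subsets $S$. We say that it has \textbf{property (L$^+$)} if, more generally, $A'\otimes_AE$ is injective for every flat ring epimorphism $A\to A'$. This includes restriction to any affine open subset of $\mathrm{Spec}\,A$.

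Dade proved (L) for polynomial rings in countably many variables over a noetherian ring, and showed that it can fail with uncountably many variables \cite[Corollary 17 and Theorem 25]{Dad}. Couchot settled the case of valuation rings \cite[Theorem 3]{Cou06}; in particular valuation domains have (L). He then proved (L) for Pr\"ufer domains of finite character \cite[Theorem 10]{Cou09}, and asked which Pr\"ufer domains have it. His results do not cover the polynomial ring $V[X]$ over a valuation domain, nor the other rings met in algebraic geometry over $V$.

Our first theorem solves the problem for all finitely presented $V$-algebras. If $I$ is a proper ideal of $V$, we write $I^\sharp$ for the prime ideal of zerodivisors on $V/I$. The residue field at a prime ideal $P$ is denoted by $\kappa(P)$.

\begin{theorem}\label{T:val}
Let $V$ be a valuation domain and $A$ a finitely presented $V$-algebra. The following conditions are equivalent:
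\begin{enumerate}
\item $E_f$ is injective for each injective $A$-module $E$ and each $f\in A$;
\item $A$ has property \textnormal{(L$^+$)};
\item every proper ideal $I$ of $V$ with $\dim(A\otimes_V\kappa(I^\sharp))>0$ is countably generated.
\end{enumerate}
\end{theorem}

Condition (3) holds for every $A$ if $V$ has finite rank, and for every $V$ if the fibres of $A$ are finite. For $A=V[X_1,\dots,X_n]$ with $n\geq1$, it says that all ideals of $V$ are countably generated.

If $P$ and $P'$ are prime ideals of a Pr\"ufer domain, there is a largest prime ideal $P\wedge P'$ contained in both. We call it a \textbf{fork} if $P$ and $P'$ are incomparable. Our second theorem is an analogue of Hilbert's basis theorem for (L). It also answers Couchot's question for the domains concerned, which include all countable Pr\"ufer domains.

\begin{theorem}\label{T:pruf}
Let $R$ be a Pr\"ufer domain whose ideals are countably generated. The following conditions are equivalent:
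\begin{enumerate}
\item $R$ has property \textnormal{(L)};
\item every finitely presented $R$-algebra has property \textnormal{(L$^+$)};
\item for each $0\neq a\in R$, the nonmaximal prime ideals containing $a$ form a finite union of chains, and the forks containing $a$ satisfy the descending chain condition.
\end{enumerate}
\end{theorem}

\begin{example}\label{E:ex}\normalfont
(a) The ring of all algebraic integers satisfies the conditions of Theorem~\ref{T:pruf}. So does the Pr\"ufer domain $\mathrm{Int}(\mathbb Z)\subset\mathbb Q[T]$ of integer-valued polynomials, whose nonmaximal primes are contracted from $\mathbb Q[T]$ (see \cite{CC}). The countable Pr\"ufer domain $\mathrm{Int}(\mathbb Z)+X\mathbb Q(T)[X]$ does not: the evaluations at the integers give infinitely many incomparable nonmaximal primes containing $X$.

(b) Let $V$ have the value group $\mathbb Z^{(\omega_1)}$, ordered lexicographically. Its maximal ideal is not countably generated, so $V$ has (L) and $V[X]$ does not. Thus the countability hypothesis of Theorem~\ref{T:pruf} cannot be omitted.

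(c) Finite presentation cannot be weakened to finite generation. Let $V$ have rank two, let $P$ be its prime of height one and let $0\ne a\in P^2$. Over $V/aV_P$, neither the ideal of zerodivisors nor the injective hull of the residue field is flat. So this ring fails (L) by \cite[Theorem 3]{Cou06}.
\end{example}

Over a base of rank one there is an Artin--Rees lemma (compare \cite[\S11.4]{GR} and Lemma~\ref{L:AR} below), and property (L) is then close to Dade's criterion \cite[Theorem 15]{Dad}. In higher rank the Artin--Rees lemma is false. For instance, with $V$, $P$ and $a$ as in (c) and a nonunit $t\notin P$, the element $at^{-n}Y^n$ of $V[X,Y]/(XY-t,a)$ is killed by $X^n$ but not by $X^{n-1}$. We shall reduce Baer's criterion to a small class of ideals, which play the role of the prime ideals of a noetherian ring, and control this unbounded torsion for them.

\bigskip
Rings are commutative with identity. If $M$ is a module and $J$ is an ideal or an element, $M[J]$ is the set of elements of $M$ killed by $J$. Unless otherwise stated, $R$ is a Pr\"ufer domain and $A$ is a finitely presented $R$-algebra. For a prime $\fp$ of $R$, $M_\fp$ means $M\otimes_RR_\fp$. We use the following facts.

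\begin{itemize}
\item[(F1)] $A$ is coherent \cite[Corollary 7.3.4 and Theorem 2.4.1]{Gla}. A finitely generated $A$-module which is torsion-free over $R$ is finitely presented \cite[I, Th\'eor\`eme 3.4.6]{RG}. Hence the $R$-torsion submodule of a finitely generated $A$-module is finitely generated.
\item[(F2)] Let $R_\infty$ be a direct limit of $R$-algebras $R_\lambda$. If $A\otimes_RR_\infty$ is flat over $R_\infty$, then $A\otimes_RR_\lambda$ is flat over $R_\lambda$ for all large $\lambda$ \cite[11.2.6]{EGA}.
\item[(F3)] A module $G$ is injective if every nonzero module has a nonzero submodule $Q$ with $\Ext^1_A(Q,G)=0$. This is proved like Baer's criterion.
\item[(F4)] Let $V$ be a valuation domain, $0\ne a\in V$ and $B$ a flat $V/aV$-module. If $r$ divides $a$, then $B[r]=(a/r)B\cong B/rB$. So, if $P$ is a prime ideal and $a\in Pb$, the kernel of $B\to B_P$ is contained in $bB$.
\end{itemize}

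We fix a flat epimorphism $A\to A'$ and an injective $A$-module $E$. We put $G=A'\otimes_AE$ and denote by $\iota:E\to G$ the natural map. An $A'$-module is injective over $A'$ if and only if it is injective over $A$. Since $A$ is coherent and $A'$ is flat, $\Ext^1_A(N,G)=0$ and $\Hom_A(N,G)=\Hom_A(N,E)\otimes_AA'$ for each finitely presented module $N$.

Let $\cF$ be the set of finitely generated ideals $\ft$ of $A$ with $\ft A'=A'$. It is closed under products. A module $M$ is \textbf{negligible} if $A'\otimes_AM=0$, that is, if each of its elements is killed by a member of $\cF$. In this case $\Ext^1_A(M,G)=0$. For any module $M$, the kernel and the cokernel of $M\to A'\otimes_AM$ are negligible.

A triple $J_1\subseteq J_2\subseteq J_3$ of finitely generated ideals of $A$ is \textbf{admissible} if for each $\ft\in\cF$ there is $\fw\in\cF$ such that
\[(J_1+\fw J_3)\cap(J_1:\ft)\subseteq J_2.\tag{$*$}\]
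With $N=J_3/J_1$, this reads $(\fw N)[\ft]\subseteq J_2/J_1$. The triple is \textbf{admissible at} a prime $\fp$ of $R$ if for each $\ft$ there is $\fw$ such that $(*)$ holds after localization at $\fp$. The left side of $(*)$ is finitely generated and decreases with $\fw$. So, by the quasi-compactness of $\mathrm{Spec}\,R$, a triple which is admissible at every maximal ideal of $R$ is admissible.

\bigskip
We begin with the results needed for Theorem~\ref{T:val}. The first is in the spirit of \cite[Theorem 15]{Dad}. Its hypothesis was suggested by the criteria for the vanishing of $\varprojlim^1$ used in functional analysis \cite[Chapter 3]{Wen}.

\begin{lemma}\label{L:count}
Let $J$ be the union of an ascending sequence $(J_n)_{n\geq0}$ of finitely generated ideals of $A$. Assume that for each $n$ there is $m\geq n$ such that $(J_n,J_m,J_k)$ is admissible for all $k\geq m$. Then $\Ext^1_A(A/J,G)=0$.
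\end{lemma}
\textbf{Proof.} After passing to a subsequence, each triple $(J_n,J_{n+1},J_{n+2})$ is admissible. We claim that
\[G[J_{n+1}]\subseteq\iota(E[J_n])+G[J_{n+2}].\]
Put $N=J_{n+2}/J_n$ and $N'=J_{n+1}/J_n$, and let $Z$ be the cokernel of $A\to A'$. Let $\theta:N\to E$ vanish on $N'$ and let $z\in Z$. Choose $\ft\in\cF$ killing $z$, and $\fw=(w_1,\dots,w_s)\in\cF$ with $(\fw N)[\ft]\subseteq N'$. Since $\fw Z=Z$, we can write $z=\sum w_iz_i$. Let $L$ be the module with generators $l_1,\dots,l_s$ and relations $\ft l=0$, where $l=\sum w_il_i$. As $L$ is finitely presented and $E$ is injective,
\[\Hom_A(N,E)\otimes_AL\cong\Hom_A(\Hom_A(L,N),E).\]
Here $\theta\otimes l$ corresponds to $h\mapsto\theta(h(l))$, which is zero because $h(l)\in(\fw N)[\ft]$. Mapping $l_i$ to $z_i$, we get $\theta\otimes z=0$. Hence the map
\[\Hom_A(N/N',E)\otimes_AZ\longrightarrow\Hom_A(N,E)\otimes_AZ\]
is zero. It follows that each homomorphism $N\to G$ vanishing on $N'$ lifts to $E$. Apply this to the multiplication by $y\in G[J_{n+1}]$, and extend the lift to $A/J_n$. We obtain $e\in E[J_n]$ with $y-\iota(e)\in G[J_{n+2}]$, as claimed.

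Let $\varphi:J\to G$ be a homomorphism. Its restriction to each $J_n$ extends to $A$, so we may assume that $\varphi(J_1)=0$. By the claim and induction, there are $e_n\in E[J_n]$ such that $\varphi$ agrees on $J_{n+2}$ with the multiplication by $\iota(e_0+\dots+e_n)$. For $c\in J$ the sum $\psi(c)=\sum_nce_n$ is finite, and $\iota\psi=\varphi$. Since $\psi:J\to E$ extends to $A$, so does $\varphi$. \qed

\bigskip
The next proposition replaces the existence of associated primes. For a related flattening of finitely presented modules over a base of rank one, see \cite{GR}.

\begin{proposition}\label{P:test}
Let $\fp$ be a prime ideal of $R$ and $Q$ a nonzero $A$-module such that $Q\to Q_\fp$ is injective. Then $Q$ has a nonzero cyclic submodule $A/J$ with the following properties, where $I=\ann_R(A/J)$.
\begin{enumerate}
\item The zerodivisors on $R/I$ form a prime ideal $P\subseteq\fp$. The ideal $\fq=J+PA$ is prime and lies over $P$. Each finitely generated ideal contained in $\fq$ kills a nonzero element of $A/J$.
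\item There are finitely generated ideals $J^\circ\subseteq J$ and $\fa^\circ\subseteq I$ such that $J=J^\circ+IA$ and, for each finitely generated ideal $\fa$ with $\fa^\circ\subseteq\fa\subseteq I$, the ring
\[B(\fa)=A/J(\fa),\qquad\text{where } J(\fa)=J^\circ+\fa A,\]
is flat over $R/\fa$.
\item Each $g\in A\setminus\fq$ is a non-zerodivisor in $B(\fa)_P$. It is a unit of this ring if $\dim(A\otimes_R\kappa(P))=0$.
\end{enumerate}
\end{proposition}
\textbf{Proof.} Write $A$ as a quotient of $R[X_1,\dots,X_n]$ and put $\Lambda=R[X_0,\dots,X_n]$. For a form $F\in\Lambda$, let $F^\flat$ be the image of $F(1,X_1,\dots,X_n)$ in $A$. For $u\in Q$, let $H(u)$ be the graded ideal spanned by the forms $F$ with $F^\flat u=0$, and let $K(u)$ be the ideal it generates in the noetherian ring $\Lambda\otimes_R\kappa(\fp)$. Choose $u\neq0$ with $K(u)$ maximal. Put $J=\ann_A(u)$ and $M=\Lambda/H(u)$. Each component $M_d$ embeds in $Q$, so $M\subseteq M_\fp$.

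Let $\mathcal B$ be a set of monomials which is a basis of $(\Lambda\otimes_R\kappa(\fp))/K(u)$. We claim that, for each nonzero $v\in Au$,
\[(\Lambda/H(v))_\fp\text{ is free over }(R/\ann_R(v))_\fp\text{ with basis }\mathcal B.\]
We have $K(v)=K(u)$ by maximality, so $\mathcal B$ generates, by Nakayama's lemma in each degree. Since $R_\fp$ is a valuation domain, a nontrivial homogeneous relation is, up to a unit, of the form $cF$, where $c\in R$, $cv\ne0$, and $F$ is an $R$-linear combination of $\mathcal B$ with a coefficient outside $\fp$. Then $F\in H(cv)$, which contradicts $K(cv)=K(u)$. This proves the claim. Let $h(d)$ be the number of elements of $\mathcal B$ of degree $d$.

$(1)$. As $R/I$ embeds in the valuation ring $(R/I)_\fp$, its zerodivisors form a prime ideal $P\subseteq\fp$. Let $\fq'$ be the preimage in $A$ of $(J+PA)_\fp$. Finitely many elements of $\fq'$ map into $(J+pA)_\fp$ for some $p\in P$. If $b\in R\setminus I$ and $pb\in I$, they all kill $bu\neq0$.

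Let $F$ be a form. If $F$ is zero in $(M/PM)_\fp$, then $F^\flat\in\fq'$. Otherwise one of its coordinates in $M_\fp$ is a non-zerodivisor, so $\ann_R(F^\flat u)=I$. By the claim $H(F^\flat u)=H(u)$, so $F^\flat$ is a non-zerodivisor on $A/J$. Hence $\fq'$ is the set of zerodivisors on $A/J$, and it is a prime ideal. Moreover $F$ is zero in $(M/PM)_\fp$ exactly when $F^\flat\in\fq'$. So $(M/PM)_\fp$ and its localization $M\otimes_R\kappa(P)$ are domains. It will follow from (2) that $A/(J+PA)$ is torsion-free over $R/P$. Thus $\fq'=\fq$, and $\fq$ lies over $P$.

$(2)$. We first show that $M_d$ is locally free of rank $h(d)$ over $R/I$. By the claim, $R/I$ and $M$ embed in their localizations at $P$. Let $\fm\supseteq I$ be a maximal ideal and $P'=\fm\wedge P$, so that $(R_P)_\fm=R_{P'}$. Then $(R/I)_\fm\subseteq(R/I)_{P'}$, and $Y=(M_d)_\fm$ embeds in $Y'=(M_d)_{P'}$, which is free of rank $h(d)$ over $(R/I)_{P'}$. Since $P'R_\fm=P'R_{P'}$, we have $P'Y=P'Y'$. So $Y/P'Y$ is finitely generated and torsion-free of rank $h(d)$ over the valuation domain $(R/P')_\fm$. By Nakayama's lemma $Y$ has $h(d)$ generators. They form a basis of $Y'$, hence a basis of $Y$ over $(R/I)_\fm$.

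So $M_d$ is projective over $R/I$, and each component of $H(u)/I\Lambda$ is a summand of the corresponding component of $\Lambda/I\Lambda$. The fibres of $H(u)/I\Lambda$ are therefore graded ideals which all have the same Hilbert function. By Macaulay's theorem \cite[\S4.2]{BH}, the degrees of their minimal generators are bounded by those of the lexsegment ideal with this Hilbert function. By Nakayama's lemma, $H(u)=H^\circ+I\Lambda$ for a finitely generated graded ideal $H^\circ$.

By (F2), $M(\fa)=\Lambda/(H^\circ+\fa\Lambda)$ is flat over $R/\fa$ for all large finitely generated $\fa\subseteq I$. Let $J^\circ$ be generated by the $F^\flat$, where $F$ runs over the forms of $H^\circ$. For large $\fa$, the finitely many relations of $A$ lie in the dehomogenization of $H^\circ+\fa\Lambda$. Then $B(\fa)$ is the component of degree $0$ of $M(\fa)[1/X_0]$, so it is flat over $R/\fa$.

$(3)$. Write $g=F^\flat$. The components of $M(\fa)_P$ are free of finite rank over the local ring $(R/\fa)_P$, and $F$ is nonzero in the domain $M(\fa)\otimes_R\kappa(P)=M\otimes_R\kappa(P)$. So the multiplication by $F$ is a split injection on each component of $M(\fa)_P$. This gives the first assertion. Taking $F=X_0$, we see that $h$ is nondecreasing and bounded by the dimension of the vector space $A\otimes_R\kappa(P)$. If this is finite, the multiplication by $F$ is bijective in large degrees, and $g$ is a unit. \qed

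\bigskip
The following two lemmas bound the torsion that occurs in $(*)$.

\begin{lemma}\label{L:fin}
Let $W$ be a valuation domain with quotient field $K$, and $\cO$ a torsion-free $W$-algebra such that $\cO\otimes_WK$ is a finite $K$-algebra. Let $\mathcal G$ be a nonempty set of finitely generated ideals of $\cO$, closed under products. Then there is $0\neq r_0\in W$ with this property: for each $0\ne r\in W$ there is $\fw\in\mathcal G$ such that
\[r_0\in\ft+(r\cO:\fw)\quad\text{for all }\ft\in\mathcal G.\]
\end{lemma}
\textbf{Proof.} A valuation domain of the algebraic closure of $K$ dominating $W$ is faithfully flat over $W$, and each of its nonzero elements divides a nonzero element of $W$. So we may assume that $K$ is algebraically closed. Let $\varepsilon_i$ be the primitive idempotents of $\cO\otimes_WK$ and $\chi_i:\cO\otimes_WK\to K$ the corresponding residue maps. Choose $e\geq1$ and $0\neq d\in W$ such that $(\ker\chi_i)^e\varepsilon_i=0$ and $d\varepsilon_i\in\cO$ for all $i$.

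Suppose that some nonzero $r_i\in W$ lies in $\chi_i(\ft)$ for all $\ft\in\mathcal G$. If $v\in\ft$ and $\chi_i(v)=r_i$, then $(r_i-v)^ed\varepsilon_i=0$. Hence $r_i^ed\varepsilon_i\in\ft$ for all $\ft\in\mathcal G$.

If there is no such element, put $r_i=1$. Given $r\ne0$, there is $\fw_i\in\mathcal G$ with $r\notin\chi_i(\fw_i)$. The ring $\chi_i(\cO)$ lies between $W$ and $K$, so it is a valuation domain and $\chi_i(\fw_i)\subseteq r\chi_i(\cO)$. Thus $\fw_i\subseteq(\cO\cap\ker\chi_i)+r\cO$, whence $d\varepsilon_i\in(r\cO:\fw_i^e)$.

Put $r_0=d\prod r_i^e$, and take $\fw\in\mathcal G$ contained in all the $\fw_i^e$. The result follows from $r_0=\sum r_0\varepsilon_i$. \qed

\begin{lemma}\label{L:norm}
Let $V$ be a valuation domain and $C\supseteq V$ a domain which is finitely generated as a $V$-algebra. Let $\mathcal G$ be a nonempty set of finitely generated ideals of $C$, closed under products. Then there is $0\ne r_0\in V$ with this property: for each $0\neq r\in V$ there is $\fw\in\mathcal G$ such that $r_0$ kills $(\fw(C/rC))[\ft]$ for all $\ft\in\mathcal G$.
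\end{lemma}
\textbf{Proof.} Let $\fm$ be the maximal ideal of $V$ and $K$ its quotient field. Fix generators of $C$, let $C_d$ be the $V$-span of the monomials of degree at most $d$ in them, and put $\widetilde C=\bigoplus_dC_dX_0^d\subseteq C[X_0]$. Each $C_d$ is free of finite rank. So $\widetilde C/\fm\widetilde C$ and $\widetilde C\otimes_VK$ have the same Hilbert function, hence the same Krull dimension $e$. Lift a homogeneous system of parameters of $\widetilde C/\fm\widetilde C$ to homogeneous elements $y_1,\dots,y_e$. By Nakayama's lemma in each degree, $\widetilde C$ is finite over $\Lambda=V[y_1,\dots,y_e]$. Comparing dimensions over $K$, we see that $\Lambda$ is a polynomial ring.

The ring $W=\Lambda_{\fm\Lambda}$ is a valuation domain with the same value group as $V$, and $rW\cap\Lambda=r\Lambda$ for $r\in V$. The $W$-module $\widetilde C\otimes_\Lambda W$ is finitely generated and torsion-free. So we can identify it with $W^s$, in such a way that $\widetilde C\subseteq\Lambda^s$. By (F1), some nonzero $r_1\in V$ kills the $V$-torsion of $\Lambda^s/\widetilde C$. Hence
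\[r_1(\widetilde C\cap rW^s)=r_1(\widetilde C\cap r\Lambda^s)\subseteq r\widetilde C\]
for all $r\ne0$. The ring $\cO=(\widetilde C\otimes_\Lambda W)[1/X_0]$ contains $\widetilde C[1/X_0]=C[X_0,X_0^{-1}]$, and we get $r_1(C\cap r\cO)\subseteq rC$.

Apply Lemma~\ref{L:fin} to $\cO$ and the ideals $\ft\cO$. It gives an element $r_2$, which we may take in $V$, and for each $r$ an ideal $\fw\in\mathcal G$. If $c\in\fw+rC$ and $\ft c\subseteq rC$, then $r_2c\in r\cO$, so $r_1r_2c\in rC$. We take $r_0=r_1r_2$. \qed

\bigskip
In the next two propositions we keep the notation of Proposition~\ref{P:test}. We assume that $I\neq0$ and that no member of $\cF$ is contained in $\fq$. We may take $\fa^\circ\ne0$. The letters $\fa,\fb,\fc$ denote finitely generated ideals between $\fa^\circ$ and $I$.

\begin{proposition}\label{P:adm}
Let $\fm\supseteq P$ be a maximal ideal of $R$. For each $\fa$ there is $\fb\supseteq\fa$ such that $(J(\fa),J(\fb),J(\fc))$ is admissible at $\fm$ for all $\fc\supseteq\fb$.
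\end{proposition}
\textbf{Proof.} Put $V=R_\fm$, $\fa V=aV$ and $B=B(\fa)_\fm$.

First suppose that $I_P\neq aR_P$. Choose $\fb\supseteq\fa$ with $\fb R_P\ne aR_P$, so that $a\in P\fb V$. Each $\ft\in\cF$ has an element outside $\fq$. So $B[\ft]$ lies in the kernel of $B\to B_P$ by Proposition~\ref{P:test}(3), hence in $\fb B$ by (F4). Thus $(*)$ holds at $\fm$ with $\fw=A$.

Now suppose that $I_P=aR_P$. Apply Lemma~\ref{L:norm} to the domain $C=B/PB=(A/\fq)_\fm$ over $V/PV$, and to the images of the members of $\cF$. It gives an element $r_0\in V\setminus PV$. As $r_0$ is a non-zerodivisor on $V/IV$, we have $a/r_0\in IV$. Choose $\fb\supseteq\fa$ with $a/r_0\in\fb V$. If $\fc\supseteq\fb$, then $\fc V=(a/r)V$ for some $r\in V\setminus PV$. By (F4), $\fc B\cong B/rB=C/rC$. So there is $\fw\in\cF$ such that, for all $\ft\in\cF$,
\[(\fw\fc B)[\ft]\subseteq B[r_0]=(a/r_0)B\subseteq\fb B.\]
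This is the required inclusion. \qed

\bigskip
When the fibre is finite no countability is needed. As in the proof of \cite[Theorem 3]{Cou06}, the reason is the flatness of an ideal.

\begin{proposition}\label{P:qfin}
If $R=V$ is a valuation domain and $\dim(A\otimes_V\kappa(P))=0$, then $\Ext^1_A(A/J,G)=0$.
\end{proposition}
\textbf{Proof.} Since $P=I^\sharp$, $I$ is an ideal of $V_P$. Fix $\fa=aV$, chosen so that $I=aV_P$ if $I$ is principal over $V_P$. Put $B=B(\fa)$, $E_0=E[J(\fa)]$ and $G_0=G[J(\fa)]=A'\otimes_AE_0$. We shall find an ideal $\fd$ of $V$ with $\fd I=I$, and submodules $U\subseteq E_0$ and $U'\subseteq G_0$, such that:
\begin{itemize}
\item[(i)] $\iota$ maps $U$ to $U'$, with kernel and cokernel killed by $\fd$;
\item[(ii)] each homomorphism $J\to G$ vanishing on $J(\fa)$ maps the image of $I$ into $U'$.
\end{itemize}

If $I$ is not principal over $V_P$, then $PI=I$. By Proposition~\ref{P:test}(3), for each $\ft\in\cF$ the ideal $\ft B$ contains an element of $V\setminus P$, hence contains $PB$. So $P$ kills every negligible $B$-module. We take $\fd=P$, $U=E_0$ and $U'=G_0$.

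If $I=aV_P$, apply Lemma~\ref{L:fin} to the $V/P$-algebra $C=A/\fq$ and the images of the members of $\cF$. We get $r_0\in V\setminus P$ and, for each $r\in V\setminus P$, an ideal $\fw_r\in\cF$. Put
\[U=\bigcup_{r\notin P}\ \bigcap_{\ft\in\cF}\ft E_0[r],\qquad U'=\bigcup_{r\notin P}G_0[r],\qquad\fd=r_0^2V.\]
Then $\fd I=I$ and (ii) holds. The $C$-module $Y_r=\fw_rE_0[r]$ is killed by $(rC:\fw_rC)$, and $A'\otimes_AY_r=G_0[r]$. By the choice of $r_0$, we have $r_0Y_r\subseteq\ft Y_r$ for all $\ft\in\cF$, so $r_0Y_r\subseteq U$. For the same reason $r_0$ kills the kernel and the cokernel of $Y_r\to G_0[r]$, since they are negligible. Each element of $U$ lies in some $Y_r$, and (i) follows.

Choose $b\in I$ with $a\in\fd b$, and let $\varphi:J\to G$ be a homomorphism. To extend it to $A$, we may assume that it vanishes on the finitely generated ideal $J(\fa)+bA$. By (ii) it induces a $V$-linear map $\varphi_0:I\to U'$. Since $I$ is flat and $I/\fd I=0$, we have $\Ext^i_V(I,Y)=0$ for all $i\geq0$ and all $V/\fd$-modules $Y$. So, by (i), $\varphi_0=\iota\psi_0$ for some $\psi_0:I\to U$. Now $\iota\psi_0(b)=0$, whence $\psi_0(a)=0$. As $B$ is flat over $V/aV$, we have $J/J(\fa)=IB\cong(I/aV)\otimes_VB$. Therefore $\psi_0$ induces an $A$-linear map $\psi:J\to E$, and $\iota\psi=\varphi$. Since $\psi$ extends to $A$, so does $\varphi$. \qed

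\bigskip
The obstruction comes from chains of length $\omega_1$.

\begin{lemma}\label{L:omega}
Let $A$ be any ring. Let $f$ and $a_\alpha$ $(\alpha<\omega_1)$ be elements of $A$ such that $a_\beta\in a_\alpha A$ and $f^ma_\alpha\notin a_\beta A+f^{m+1}A$ whenever $\beta<\alpha$ and $m\geq0$. Then $E_f$ is not injective for some injective module $E$.
\end{lemma}
\textbf{Proof.} The usual construction of an Aronszajn tree gives injective maps $e_\alpha:\alpha\to\mathbb N$ $(\alpha<\omega_1)$, any two of which differ at only finitely many points of their common domain \cite[II, proof of Theorem 5.9]{Kun}. Let $E$ be the product, over $\beta<\omega_1$ and $n\in\mathbb N$, of the injective hulls of the modules $A/(a_\beta,f^n)$. Let $y_\alpha\in E$ have component $1$ at $(\beta,e_\alpha(\beta))$ for each $\beta<\alpha$, and $0$ elsewhere.

Let $\alpha<\alpha'$. The element $a_\alpha$ kills all components with $\beta\geq\alpha$ of $y_{\alpha'}-y_\alpha$, and only finitely many other components are nonzero. So $a_\alpha(y_{\alpha'}-y_\alpha)=0$ in $E_f$. Hence there is a homomorphism $\bigcup a_\alpha A\to E_f$ which is the multiplication by $y_\alpha$ on $a_\alpha A$.

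Suppose that it is the multiplication by $z/f^l$, with $z\in E$. Then there are an integer $m$ and an uncountable set $\Omega\subseteq\omega_1$ such that $f^ma_\alpha(z-f^ly_\alpha)=0$ for all $\alpha\in\Omega$. Put $p=m+l$. For $\alpha<\alpha'$ in $\Omega$ we get $f^pa_\alpha(y_\alpha-y_{\alpha'})=0$. By hypothesis, this forces $e_{\alpha'}(\beta)=e_\alpha(\beta)$ whenever $\beta<\alpha$ and $e_\alpha(\beta)>p$.

Let $\Delta$ be the set of those $\beta$ such that $e_\alpha(\beta)>p$ for some $\alpha>\beta$ in $\Omega$. For $\beta\in\Delta$, the value $e_\alpha(\beta)$ is constant for large $\alpha\in\Omega$. This defines an injection $\Delta\to\mathbb N$. So $\alpha\setminus\Delta$ is infinite for some $\alpha\in\Omega$. But $e_\alpha$ maps this set injectively into $\{0,\dots,p\}$, a contradiction. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:val}}

$(2)\Rightarrow(1)$ is clear.

$(3)\Rightarrow(2)$. We use (F3). Given a nonzero module, take a submodule $A/J$ as in Proposition~\ref{P:test}, with $\fp$ the maximal ideal of $V$. If $\fq$ contains a member of $\cF$, then $A/J$ has a nonzero negligible submodule, which suffices. Otherwise we show that $\Ext^1_A(A/J,G)=0$. If $I=0$, then $J$ is finitely generated. If $I$ is nonzero and countably generated, we apply Proposition~\ref{P:adm} and Lemma~\ref{L:count}. In the remaining case the fibre over $P=I^\sharp$ has dimension $0$, and Proposition~\ref{P:qfin} applies.

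$(1)\Rightarrow(3)$. Suppose that $I$ is not countably generated and that the fibre over $P=I^\sharp$ has positive dimension. The field $\kappa(P)$ is the direct limit of the rings $V'/aV'$, where $V'=V[1/r]$, $r\notin P$ and $0\neq a\in P$. The set of primes whose fibre has positive dimension is constructible \cite[9.2.6.1]{EGA}. By this and (F2), we can choose $r$ and $a$ so that $A\otimes_VV'/aV'$ is flat over $V'/aV'$ and all its fibres have positive dimension.

Let $D$ be the localization of this algebra at a closed point of its closed fibre which is not an associated point of that fibre. There is $f\in A$ which is a nonunit of $D$ and a non-zerodivisor on the closed fibre of $D$. By \cite[11.3.7]{EGA}, $f$ is a non-zerodivisor of $D$ and $D/fD$ is flat, hence faithfully flat, over $V'/aV'$.

Choose $b\in V\setminus I$ with $ab\in I$. Since $rI=I$, the ideal $b^{-1}I$ of $V$ is also an ideal of $V'$, and it contains $a$. It is not countably generated over $V'$, because $V'$ is a countably generated $V$-module. So it contains elements $a_\alpha$ $(\alpha<\omega_1)$ such that the ideals $a_\alpha V'$ contain $a$ and increase strictly. Let $\beta<\alpha$. Then $a_\beta\in a_\alpha V$. By the faithful flatness of $D/fD$, $f$ is a non-zerodivisor on $D/a_\beta D$ and $a_\alpha\notin a_\beta D+fD$. Hence $f^ma_\alpha\notin a_\beta D+f^{m+1}D$ for all $m$. By Lemma~\ref{L:omega}, (1) fails. \qed

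\bigskip
Two more results are needed for Theorem~\ref{T:pruf}. The first is a form of the Artin--Rees lemma in rank one. We include a proof because it follows quickly from Proposition~\ref{P:test}.

\begin{lemma}\label{L:AR}
Let $R=V$ be a valuation domain and $c$ a nonzero element which lies in no nonmaximal prime ideal. Let $N$ be a finitely presented $A$-module killed by $c$, and $\ft$ a finitely generated ideal of $A$. Then $(\ft^eN)[\ft]=0$ for some $e$.
\end{lemma}
\textbf{Proof.} Let $f\in A$. Call a module \emph{bounded} if its $f$-power torsion is killed by a single power of $f$. This property passes to submodules and extensions. We show that $N$ is bounded, and for this we may assume that $N=A/L$.

By Zorn's lemma there is an ideal $L'\supseteq L$ which is maximal such that all finitely generated submodules of $L'/L$ are bounded. Suppose that $L'\neq A$. Proposition~\ref{P:test}, applied to $A/L'$ and the maximal ideal of $V$, gives $g\notin L'$ and $J=(L':g)$. Since $c\in I$, $P$ is maximal, and we may assume that $c\in\fa^\circ$. Each $B(\fa)$ is bounded: $f$ is nilpotent in it if $f\in\fq$, and a non-zerodivisor otherwise.

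Let $L_1$ be a finitely generated ideal between $L$ and $L'$. By coherence, $(L_1:g)\subseteq J(\fa)$ for some $\fa$. The ideal $L_2=L_1+gJ(\fa)$ is contained in $L'$, and $(L_2+gA)/L_2\cong B(\fa)$. So $(L_2+gA)/L$ is bounded. Hence all finitely generated submodules of $(L'+gA)/L$ are bounded, a contradiction. So $L'=A$ and $N$ is bounded.

Let $\ft=(f_1,\dots,f_s)$. By what precedes, $N[\ft]$ embeds in $N/f_1^{e_1}N$ for some $e_1$. Repeating this with the quotient, we embed $N[\ft]$ in $N/(f_1^{e_1},\dots,f_s^{e_s})N$. The lemma follows. \qed

\begin{proposition}\label{P:nec}
Every Pr\"ufer domain with property \textnormal{(L)} satisfies condition \textnormal{(3)} of Theorem~\ref{T:pruf}.
\end{proposition}
\textbf{Proof.} Suppose that the condition fails for $a\neq0$. We first find a countable multiplicative subset $S$, primes $P_k\subset\fm_k$ containing $a$, and elements $c_k\in P_k$ and $t_k\in S\cap\fm_k$ $(k\geq1)$, such that
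\[S\cap P_k=\emptyset\qquad\text{and}\qquad c_j\text{ is a unit of }S^{-1}R_{\fm_k}\text{ for }j<k.\]

Suppose that $P_0\supset P_1\supset\cdots$ is a strictly descending sequence of forks containing $a$. For $k\geq1$, one of the two incomparable primes defining $P_k$, say $\fm_k$, satisfies $\fm_k\wedge P_0=P_k$. Choose $t_k\in\fm_k\setminus P_0$ and $c_k\in P_k\setminus P_{k+1}$. As $(R\setminus P_0)^{-1}R_{\fm_k}=R_{P_k}$, a suitable countable subset $S$ of $R\setminus P_0$ has the required properties.

Suppose instead that the set $\Sigma$ of nonmaximal primes containing $a$ is not a finite union of chains. Call an upward closed subset of $\Sigma$ \emph{large} if it is not a finite union of chains. A large set has incomparable elements $P$ and $P'$, and its elements below $P$ form a chain. So either those incomparable with $P$ form a large set, or those above $P$ do. The latter are incomparable with $P'$. By induction we get infinitely many pairwise incomparable $P_k\in\Sigma$.

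Choose maximal ideals $\fm_k\supset P_k$ and a nonprincipal ultrafilter on the set of indices. Let $\fm_\infty$ be the prime ideal of elements which lie in $\fm_k$ for almost all $k$. It contains at most one $P_k$, which we discard. Passing to a subsequence as we go, we choose $c_k\in P_k\setminus\fm_\infty$ and, by prime avoidance, $t_k\in\fm_k$ outside $\fm_\infty,P_1,\dots,P_k$. Among the later indices $j$ we keep only those with $c_kt_k\notin\fm_j$; almost all remain. Let $S$ be generated by the $t_k$.

In both cases put $V_k=R_{\fm_k}$. Let $E_k$ be the injective hull of the $V_k$-module $V_k/aV_k$, let $u_k$ be the class of $1$, and put $E=\prod E_k$. Enumerate $S$, and let $s_k$ be the product of $t_k$ and the first $k$ elements of $S$. The ideals
\[J_k=a(aR+c_1\cdots c_kR)^{-1}\qquad(k\geq0)\]
increase, $J_0=aR$, and $J_{k-1}$ kills $u_k/s_k\in S^{-1}E$. So $r\mapsto\sum_kru_k/s_k$ is a homomorphism $\bigcup J_k\to S^{-1}E$ which vanishes at $a$.

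If $S^{-1}E$ is injective, this map is the multiplication by some $(e_k)/s$, and we may assume that $ae_k=0$ for all $k$. Choose $k$ such that $s_k=st$ with $t\in S\cap\fm_k$. We have $J_kV_k=(a/b)V_k$ with $b\in P_kV_k$. The $k$th component gives $s'(a/b)(te_k-u_k)=0$ for some $s'\in S$. Since $s't\notin P_k$, we can multiply by $b/(s't)\in V_k$, and we get $(a/t)u_k=ae_k=0$. This is impossible, because $t$ is not a unit of $V_k$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:pruf}}

$(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Proposition~\ref{P:nec}.

$(3)\Rightarrow(2)$. By the argument of Hilbert's basis theorem, the ideals of $A$ are countably generated. We use (F3) again. Let $Q$ be a nonzero module, which we are free to replace by a nonzero submodule. If $Q$ is torsion-free over $R$, its cyclic submodules are finitely presented by (F1). So we assume that $aQ=0$ with $0\ne a\in R$.

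Choose maximal ideals $\fm_1,\dots,\fm_g$ such that each nonmaximal prime containing $a$ lies in one of them. Choose $0\ne u\in Q$ such that the set $\Theta$ of indices $i$ with $u\neq0$ in $Q_{\fm_i}$ is minimal, and replace $Q$ by $Au$. Then $Q\to Q_{\fm_i}$ is injective for $i\in\Theta$. By prime avoidance, $Q$ is killed by an element $b\in R$ which lies outside $\fm_i$ for all $i\notin\Theta$.

Suppose that $\Theta$ is empty. Then no nonmaximal prime contains both $a$ and $b$. Write $\ann_A(u)$ as an ascending union of finitely generated ideals $J_n$ containing $a$ and $b$. By Lemma~\ref{L:AR}, each triple $(J_n,J_n,J_k)$ is admissible at every maximal ideal of $R$. So $\Ext^1_A(Q,G)=0$ by Lemma~\ref{L:count}.

Now suppose that $\Theta$ is not empty. Take $A/J\subseteq Q$ as in Proposition~\ref{P:test}, with $\fp=\fm_i$ for some $i\in\Theta$. Then $P\subseteq\fm_i$ for all $i\in\Theta$, because $R\setminus\fm_i$ acts injectively on $Q$. As in the proof of Theorem~\ref{T:val}, we may assume that $\fq$ contains no member of $\cF$. Write $I$ as an ascending union of finitely generated ideals $\fa_n$ containing $\fa^\circ$, $a$ and $b$, and put $J_n=J(\fa_n)$. It remains to check the hypothesis of Lemma~\ref{L:count}.

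Fix $n$. There is $l\geq n$ such that $(J_n,J_l,J_k)$ is admissible at $\fm_1,\dots,\fm_g$ for all $k\geq l$. This follows from Proposition~\ref{P:adm} for $i\in\Theta$, and from $b\in\fa_n$ for $i\notin\Theta$. For $k\geq l$ put $\fd_k=\fa_l\fa_k^{-1}$. These ideals decrease and contain $a$. The forks containing $a$ form finitely many well-ordered chains. In each chain, those containing $\fd_k$ form a final segment which grows with $k$. So there is $m\geq l$ such that, for all $k\geq m$, every fork containing $\fd_k$ contains $\fd_m$.

Let $k\geq m$, and let $\fm$ be a maximal ideal different from the $\fm_i$. We show that $(J_n,J_m,J_k)$ is admissible at $\fm$. Let $\ft\in\cF$, and put $L_\fw=(J_n+\fw J_k)\cap(J_n:\ft)$ for $\fw\in\cF$.

If $\fd_k$ lies in no nonmaximal prime of $R_\fm$, then Lemma~\ref{L:AR} applies to $(J_k/J_l)_\fm$, which is killed by $\fd_k$. So $(L_\fw)_\fm\subseteq(J_l)_\fm$ when $\fw$ is a large power of $\ft$.

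Otherwise $\fd_k$ lies in $P'=\fm\wedge\fm_i$ for some $i$. This is a fork, so $\fd_m\subseteq P'$ and $\fa_l\subseteq P'\fa_m$. Since $(J_n,J_l,J_k)$ is admissible at $\fm_i$, there is $\fw$ such that $L_\fw$ maps into the kernel of $(A/J_l)_\fm\to(A/J_l)_{P'}$. By (F4), $(L_\fw)_\fm\subseteq(J_m)_\fm$.

So $(J_n,J_m,J_k)$ is admissible at every maximal ideal, and $\Ext^1_A(A/J,G)=0$. \qed

\bigskip
We end with two consequences. Recall that a domain has \textbf{finite character} if each nonzero element lies in finitely many maximal ideals. The first corollary contains \cite[Corollary 8]{Cou06} and \cite[Theorem 10]{Cou09} as the case $A=R$. The reduction to a product of local injective modules is taken from \cite{Cou09}.

\begin{corollary}\label{C:finchar}
Let $R$ be a Pr\"ufer domain of finite character and $A$ a finitely presented $R$-algebra. Then \textnormal{(L)} and \textnormal{(L$^+$)} are equivalent for $A$. They hold if and only if the $R_\fm$-algebra $A_\fm$ satisfies condition \textnormal{(3)} of Theorem~\ref{T:val} for each maximal ideal $\fm$. In particular they hold if $R$ has finite Krull dimension, or if the fibres of $A$ are finite.
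\end{corollary}
\textbf{Proof.} Property (L) passes from $A$ to $A_\fm$, because injective $A_\fm$-modules are injective over $A$. By Theorem~\ref{T:val}, it remains to show that $A$ has (L$^+$) if each $A_\fm$ has it.

Every injective $A$-module is a summand of a product $E=\prod_\fm E^{(\fm)}$, where $E^{(\fm)}$ is an injective $A_\fm$-module. So it suffices to treat such an $E$. By (F1) and (F3), we need only show that $\Ext^1_A(Q,G)=0$ when $Q$ is killed by some nonzero $a\in R$. Separate the finitely many factors with $a\in\fm$ from the others. We get $G=G_1\oplus G_2$, where $G_1$ is injective and $a$ acts bijectively on $G_2$. The assertion follows. \qed

\begin{corollary}\label{C:scheme}
Let $R$ be a Pr\"ufer domain satisfying the hypothesis and the conditions of Theorem~\ref{T:pruf}, for instance a valuation domain of finite rank or the ring of all algebraic integers. Let $X$ be a separated $R$-scheme of finite presentation, and $\mathcal E$ an injective object of the category of quasi-coherent sheaves on $X$. Then $\mathcal E(U)$ is an injective $\cO_X(U)$-module for each affine open subset $U$, and all the stalks of $\mathcal E$ are injective.
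\end{corollary}
\textbf{Proof.} Cover $X$ by finitely many affine open subsets $j_i:U_i\to X$, and embed $\mathcal E(U_i)$ in an injective $\cO_X(U_i)$-module $E_i$. Then $\mathcal E$ embeds in $\bigoplus j_{i*}\widetilde{E_i}$, so it is a summand. Since $U\cap U_i$ is affine, the module of sections of $j_{i*}\widetilde{E_i}$ over $U$ is $\cO_X(U\cap U_i)\otimes_{\cO_X(U_i)}E_i$. It is injective over $\cO_X(U\cap U_i)$ by (L$^+$), hence over $\cO_X(U)$ by flatness. The assertion on the stalks follows from (L). \qed

\end{document}
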